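\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\grad}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{\textbf{The Exact Worst-Case Relaxation Time of Hamiltonian Monte Carlo for Strongly Logconcave Distributions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case spectral gap of ideal \emph{Hamiltonian Monte Carlo} (HMC) over all densities proportional to $e^{-f}$ with $f$ $\mu$-strongly convex and $L$-smooth. If $\kappa=L/\mu$ exceeds an absolute constant, then for every step-size $T<\pi/\sqrt L$ this gap is exactly $1-\max\{\cos(T\sqrt\mu),-\cos(T\sqrt L)\}$, and for every larger step-size it is zero. Thus a Gaussian is the worst case at every step-size, and the best step-size is $\pi/(\sqrt\mu+\sqrt L)$. For $T\le\pi/(2\sqrt L)$ the formula holds for all $\kappa$. We also show that with exponentially distributed step-sizes of mean $\tau$, the worst-case relaxation time over all $L$ is exactly $\max\{3,1+1/(\mu\tau^2)\}$, and that no distribution of step-sizes improves on $3$.
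\end{abstract}

\section{Introduction}

Hamiltonian Monte Carlo samples from a density $\nu\propto e^{-f}$ on $\R^d$ by simulating a particle in the potential $f$. From the current point $x_0$, the algorithm draws a velocity $v_0\sim N(0,I)$, follows
\begin{equation}\label{eq:flow}
\frac{\dif x_t}{\dif t}=v_t,\qquad \frac{\dif v_t}{\dif t}=-\grad f(x_t)
\end{equation}
for a time $T$, called the step-size, and moves to $x_T$. The chain is called \emph{ideal} HMC when \eqref{eq:flow} is solved exactly.

For a Gaussian target everything can be computed: a coordinate of curvature $\lambda$ is an eigenfunction of the chain, with eigenvalue $\cos(T\sqrt\lambda)$. Chen and Vempala \cite{CV19} proved that Gaussians give the correct order of the relaxation time over all smooth strongly logconcave targets. We ask whether they give its exact value, at every step-size. For short steps a coupling answers the question. For long steps, including the best one, two trajectories with the same initial velocity can move apart, and a different argument is needed.

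\subsection{Preliminaries}
A differentiable $f$ is $\mu$-strongly convex if $f-\frac\mu2|x|^2$ is convex, and $L$-smooth if $\grad f$ is $L$-Lipschitz. We write $\kappa=L/\mu$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector or the Frobenius norm of a matrix. For a random scalar, vector or matrix $z$ we put $\norm z^2=\Exp|z|^2$, and $\ip\cdot\cdot$ is the corresponding inner product. The letter $\pi$ always denotes the number.

Ideal HMC is reversible, so its transition operator $P$ is self-adjoint on $L_2(\nu)$. Its (absolute) \emph{spectral gap} is one minus the norm of $P$ on functions of mean zero. Its \emph{relaxation time} is the reciprocal of the gap.

Let $\cL=-\Delta+\grad f\cdot\grad$, so that $\ip g{\cL h}=\ip{\grad g}{\grad h}$. We use three standard facts for smooth $f$; see \cite{BGL14}. The operator $\cL$ is essentially self-adjoint on $C_c^\infty$. Its spectrum on functions of mean zero lies in $[\mu,\infty)$. On its domain it satisfies Bochner's identity
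\begin{equation}\label{eq:bochner}
\norm{\cL h}^2=\norm{\grad^2h}^2+\Exp\big[\grad h^\top\grad^2f\,\grad h\big].
\end{equation}

\subsection{Related work}
The relaxation time of ideal HMC was bounded by $O(\kappa^2)$ in \cite{MS17} and by $O(\kappa^{1.5})$ in \cite{LSV18}. The correct order was then found by Chen and Vempala.

\begin{thm}[\cite{CV19}]
Let $T=1/(c\sqrt L)$ with $c\ge2$. The relaxation time of ideal HMC is at most $8c^2\kappa$ for every $\mu$-strongly convex, $L$-smooth $f$, and at least $2c^2\kappa$ for some quadratic $f$ in this class.
\end{thm}

The journal version of \cite{CV19} gives the lower bound $\Omega(\kappa)$ for every fixed step-size. What remains for a fixed step-size is therefore the exact value and the full range of $T$. Monmarch\'e \cite{M24} replaced strong convexity by a log-Sobolev inequality and proved decay of a modified entropy for $T\sqrt L\le1/4$. He also points out that the sharp condition for Gaussians is $T\sqrt L<\pi$.

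One can do better by varying the step-size. Wang and Wibisono \cite{WW23} showed this for Gaussians. For logconcave targets and random step-sizes, accelerated rates in continuous time were obtained in \cite{LW22,EL24}. Mitra, Srinivasan, Wang and Wibisono \cite{MSWW26} proved that each step contracts relative entropy by a factor $17/18$, for instance when $T$ is exponential with mean $\sqrt{2/\mu}$. Bou-Rabee \cite{B26} treats the Metropolis-adjusted algorithm, and observes that the law of $T$ enters the Dirichlet form only through its characteristic function. These results for general targets give the order of convergence, but not the exact worst-case gap.

\subsection{Results}
Our main result says that no target is slower than the slowest Gaussian.

\begin{thm}\label{thm:upper}
There is an absolute constant $\eta_0\in(0,1)$ with the following property. Let $f$ be $\mu$-strongly convex and $L$-smooth, let $0<T<\pi/\sqrt L$, and put
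\[
\eta=\min\{T\sqrt\mu,\ \pi-T\sqrt L\}.
\]
If $\eta\le\eta_0$, or if $T\le\pi/(2\sqrt L)$, then the spectral gap of ideal HMC with step-size $T$ is at least $1-\cos\eta$. In particular, if $\kappa\ge\kappa_0:=(\pi/\eta_0)^2$, this holds for every $T<\pi/\sqrt L$.
\end{thm}

As in \cite{CV19}, the dimension is arbitrary and $f$ need not be twice differentiable. The bound is attained, by a well-known calculation.

\begin{thm}\label{thm:lower}
For $0<\mu\le L$ and $0<T<\pi/\sqrt L$, some $\mu$-strongly convex, $L$-smooth quadratic has spectral gap at most $1-\cos\eta$. If $\kappa\ge4$ and $T\ge\pi/\sqrt L$, some such quadratic has spectral gap zero.
\end{thm}

For $\kappa\ge\kappa_0$ the two theorems give the worst-case relaxation time at every step-size. It is minimized only at $T=\pi/(\sqrt\mu+\sqrt L)$, where it equals
\[
\Big(1-\cos\frac{\pi}{1+\sqrt\kappa}\Big)^{-1}=\frac{2}{\pi^2}(1+\sqrt\kappa)^2+O(1).
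\]
We have not computed $\eta_0$, and the value our proof gives is very small. We conjecture that the restriction $\eta\le\eta_0$ can be dropped. The cases we leave open all have $\kappa<\kappa_0$ and $\pi/2<T\sqrt L<\pi-\eta_0$.

One ingredient of the proof also gives an exact answer when each step-size is drawn afresh, independently of the state.

\begin{thm}\label{thm:random}
Let the step-sizes be exponential with mean $\tau$. The supremum of the relaxation time of ideal HMC, over all $L$ and all $\mu$-strongly convex, $L$-smooth $f$, equals
\[
\max\Big\{3,\ 1+\frac1{\mu\tau^2}\Big\}.
\]
For every other distribution of step-sizes on $(0,\infty)$, the supremum is at least $3$.
\end{thm}

The table compares the bounds. Its last three rows are worst-case values.
\begin{center}
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
\hline
reference & step-size & relaxation time\\
\hline
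\cite{MS17} & $\sqrt\mu/(2\sqrt2L)$ & $O(\kappa^2)$\\
\cite{LSV18} & $\mu^{1/4}/(2L^{3/4})$ & $O(\kappa^{1.5})$\\
\cite{CV19} & $1/(2\sqrt L)$ & $\le32\kappa$\\
this paper & $1/(2\sqrt L)$ & $8\kappa+O(1)$\\
this paper ($\kappa\ge\kappa_0$) & $\pi/(\sqrt\mu+\sqrt L)$ & $\frac2{\pi^2}(1+\sqrt\kappa)^2+O(1)$\\
this paper (all $L$) & exponential, mean $1/\sqrt{2\mu}$ & $3$\\
\hline
\end{tabular}}
\end{center}

\section{Convergence of ideal HMC}\label{sec:upper}
This section proves Theorem~\ref{thm:upper}. We may assume that $f$ is $C^\infty$ with all derivatives of order at least two bounded. Indeed, convolving $f$ with $N(0,I/n)$ preserves $\mu$ and $L$, and the convolutions and their gradients converge uniformly to $f$ and $\grad f$. Hence the stationary covariances of bounded continuous functions converge, and a lower bound on the gap passes to the limit.

Short steps are handled by a sharp form of the contraction bound of \cite{CV19}. The proof is the Riccati argument behind the Rauch--Berger comparison theorem in Riemannian geometry.

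\begin{lemma}[Contraction bound]\label{lem:contraction}
If $T\le\pi/(2\sqrt L)$, then for fixed $v_0$ the map $x_0\mapsto x_T$ is $\cos(T\sqrt\mu)$-Lipschitz.
\end{lemma}
\begin{proof}
The matrix $C(t)=\partial x_t/\partial x_0$ solves $C''=-\grad^2f(x_t)C$ with $C(0)=I$, $C'(0)=0$. While $C$ is invertible, $U=-C'C^{-1}$ solves $U'=\grad^2f(x_t)+U^2$ with $U(0)=0$, and so is symmetric. Comparing its extreme eigenvalues with the scalar equations gives
\[
\sqrt\mu\tan(t\sqrt\mu)\,I\preceq U\preceq\sqrt L\tan(t\sqrt L)\,I.
\]
Since $C'=-UC$, the upper bound keeps $C$ invertible for $t<\pi/(2\sqrt L)$. The lower bound gives $\frac{\dif}{\dif t}|Cz|\le-\sqrt\mu\tan(t\sqrt\mu)|Cz|$. Integrate, and use continuity at the endpoint.
\end{proof}

For long steps we work with the stationary trajectory, $(x_0,v_0)\sim\nu\otimes N(0,I)$. For a random variable $F=F(x_0,v_0)$ write $F_t=F(x_t,v_t)$. The maps $F\mapsto F_t$ form a unitary group $e^{\mathrm itB}$ with $B$ self-adjoint, and $\dot F=\mathrm iBF$ is the derivative along the flow. We identify $L_2(\nu)$ with the functions of $x_0$. Reversing the velocity shows that
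\begin{equation}\label{eq:cos}
\ip g{Ph}=\ip g{\cos(TB)h}\qquad\text{for }g,h\in L_2(\nu).
\end{equation}
Put $\cL_\eps=\cL(1+\eps\cL)^{-1}$. Computations like the following are familiar from hypocoercivity \cite{DMS15,LW22,EL24}.

\begin{lemma}[Moment bounds]\label{lem:moments}
For $g\in L_2(\nu)$, $h$ in the domain of $\cL$, $b\in\R$ and $\eps>0$:
\begin{enumerate}[(a)]
\item $\ip g{B^2h}=\ip g{\cL h}$;
\item $\norm{(B^2-b)h}^2\le\norm{(\cL-b)h}^2+2\ip{\cL h}{(\cL-\mu)h}$;
\item $\ip g{B^2(1+\eps B^2)^{-1}g}\le\ip g{\cL_\eps g}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $B^2h=\cL h-(v_0^\top\grad^2h\,v_0-\Delta h)$, first on $C_c^\infty$ and then by closure. Given $x_0$, the bracket has mean zero and variance $2|\grad^2h|^2$. This gives (a), and with \eqref{eq:bochner} it gives (b). For $h=(1+\eps\cL)^{-1}g$,
\[
\ip g{(1+\eps B^2)^{-1}g}\ge2\ip gh-\ip h{(1+\eps B^2)h}=\ip g{(1+\eps\cL)^{-1}g},
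\]
which is equivalent to (c).
\end{proof}

Replacing $f(x)$ by $f(Tx)$, we assume for the rest of this section that
\[
T=1,\qquad \eta^2I\preceq\grad^2f\preceq\beta^2I,\qquad\beta=\pi-\eta,
\]
and that $\eta$ is sufficiently small. Constants in $\lesssim$ and $O(\cdot)$ are absolute. The notation $o(\cdot)$ refers to $\eta\to0$, uniformly in $d$, $f$ and all test functions.

Let $W_t=\beta^2I-\grad^2f(x_t)$, so $0\preceq W_t\preceq\pi^2I$. For $b\in[\beta,\pi]$ consider the linear equation
\begin{equation}\label{eq:jacobi}
y''(t)=-(b^2I-W_t)\,y(t).
\end{equation}
Denote the matrix taking $(y(0),y'(0))$ to $(y(1),y'(1))$ by
\[
\begin{pmatrix}C&S\\C'&S'\end{pmatrix}\ \text{ if }b=\beta,\qquad\qquad
\begin{pmatrix}\tC&\tS\\ \tC'&\tS'\end{pmatrix}\ \text{ if }b=\pi.
\]
Both are symplectic and bounded in operator norm, and the first is the Jacobian of $(x_0,v_0)\mapsto(x_1,v_1)$. Set
\[
\sigma=\frac{\sin\beta}{\beta}=(1+o(1))\frac\eta\pi,\qquad D=C-(\cos\beta)I.
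\]
When $W=0$ we have $S=\sigma I$ and $D=\tS=0$. For a random vector $z$ we measure the deviation from this case by
\[
q(z)=\Exp[z^\top\tS z],\qquad\omega(z)=\sup_{0\le t\le1}\Exp[z^\top W_tz],\qquad N(z)^2=\Exp\big([z]_W^2\big)+\eta\,\omega(z),
\]
where $[z]_W^2=\int_0^1(t(1-t))^{4/5}z^\top W_tz\,\dif t$. For a matrix $z$, the quadratic forms are summed over its columns. Note that $\omega(z)\lesssim\norm z^2$.

\begin{claim}[Jacobian bounds]\label{claim:jacobian}
Let $y,z$ be random vectors or matrices and let $K$ be a random symmetric matrix, all square integrable. Then $q(z)\ge0$, and:
\begin{enumerate}[(a)]
\item $N(z)^2\lesssim\lambda^{-2/5}\big(q(z)+\lambda\,\omega(z)\big)$ for every $\lambda\ge\eta$;
\item $\Exp[z^\top Sz]=\sigma\norm z^2+q(z)+O(\eta^{3/5})\big(q(z)+\eta\,\omega(z)\big)=(1+o(1))\big(\sigma\norm z^2+q(z)\big)$;
\item $\norm{Dz}+\norm{(S-\sigma I)^\top z}\lesssim N(z)$, \ $\norm{D^\top z}^2\lesssim q(z)+\eta\,\omega(z)$, \ and $|\Exp[y^\top Dz]|\lesssim N(y)N(z)$;
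\item $\dot D$ is bounded in operator norm, $\norm{\dot D^\top z}^2\lesssim\omega(z)$, and $|\Exp[z^\top\dot{\tS}z]|\lesssim N(z)^2$;
\item $\Exp\tr\big((KS)^2\big)\le c_1\Exp\tr(KSK)$ for an absolute constant $c_1\ge1$.
\end{enumerate}
\end{claim}
\noindent
We prove this claim in Section~\ref{sec:jacobian}. From now on $\eps=2c_1\eta$. Define
\[
\Gamma(g)=\ip g{(1-P^2)g},\qquad\Omega(u)=\sup_{|t|\le2}\Exp[u^\top W_tu]\quad\text{for a vector field }u=u(x_0).
\]
The main step is a comparison of $1-P^2$ with $\cL$. Its leading term is exact for linear functions when $W=0$.

\begin{lemma}[Comparison bound]\label{lem:comparison}
Let $k\in C_c^\infty$, $g=(1+\eps\cL)k$ and $u=\grad k$. Then
\begin{equation}\label{eq:comparison}
\Gamma(g)\ge\sigma^2(1+\eps\beta^2)\ip g{\cL_\eps g}+\sigma q(u)-o(\eta^2)\,\Omega(u).
\end{equation}
Consequently, for every $g\in L_2(\nu)$,
\begin{equation}\label{eq:comparison2}
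\Gamma(g)\ge(1-o(1))\frac{\eta^2}{\pi^2}\ip g{\cL_\eps g}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K=\grad^2k(x_0)$ and $X=\Exp\tr(KSK)$. Use $(x_1,v_1)$ as coordinates. By symplecticity, $\partial x_0/\partial v_1=-S^\top$. Consider
\[
Z=\operatorname{div}_{v_1}u(x_0)-v_1\cdot u(x_0).
\]
Gaussian integration by parts in $v_1$ gives
\[
\Exp[Z\mid x_1]=0,\qquad\Exp[Zg(x_0)]=\Exp[u^\top S\grad g],\qquad\Exp Z^2=\norm u^2+\Exp\tr\big((KS)^2\big).
\]
Since $\Gamma(g)=\norm{g(x_0)-Pg(x_1)}^2$, Claim~\ref{claim:jacobian}(e) yields
\begin{equation}\label{eq:test}
\Gamma(g)\ge2a\,\Exp[u^\top S\grad g]-a^2\big(\norm u^2+c_1X\big)
\end{equation}
for every $a$. We take $a=\sigma(1+\eps\beta^2)$, which is at most $\eta$.

Differentiating $S$ would bring in third derivatives of $f$. Its conditional mean, however, can be differentiated without them. Indeed $\Exp[S\mid x_0]=\Exp[x_1v_0^\top\mid x_0]$, so $\partial_l\Exp[S_{ij}\mid x_0]=\Exp[C_{il}(v_0)_j\mid x_0]$. Let $y,z$ be vector fields with components in the domain of $\cL$, and write $\grad z$ for the Jacobian $(\partial_lz_j)_{jl}$. Integration by parts in $x_0$ gives
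\begin{equation}\label{eq:ibp}
\Exp[y^\top S\,\cL z]=\Exp\tr\big((\grad y)^\top S\,\grad z\big)+\Exp\big[y^\top C(\grad z)^\top v_0\big].
\end{equation}
As $\grad g=u+\eps\cL u+\eps(\beta^2I-W_0)u$, we get
\begin{equation}\label{eq:expand}
\Exp[u^\top S\grad g]=(1+\eps\beta^2)\Exp[u^\top Su]+\eps X-\eps\Exp[u^\top SW_0u]+\eps\Exp[u^\top CKv_0].
\end{equation}
Put $\Sigma=q(u)/\eta+\Omega(u)+X$. By Claim~\ref{claim:jacobian}(c), and (a) with $\lambda=\eta$,
\[
|\Exp[u^\top SW_0u]|\lesssim\eta\,\Omega(u)+N(u)\,\Omega(u)^{1/2}\lesssim\eta^{0.3}\Sigma.
\]
For the last expectation in \eqref{eq:expand}, the Cauchy--Schwarz inequality gives only $O(\Sigma)$, which would lose a constant factor in the gap. We need the following improvement.

\begin{claim}[Cross term]\label{claim:cross}
$|\Exp[u^\top CKv_0]|\le o(1)\,\Sigma$.
\end{claim}
\noindent
Its proof is in Section~\ref{sec:cross}. With Claim~\ref{claim:jacobian}(b), \eqref{eq:expand} now gives
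\[
\Exp[u^\top S\grad g]\ge a\norm u^2+q(u)+\eps X-o(\eta)\Sigma.
\]
Substitute this in \eqref{eq:test}. Using $c_1a\le\eps/2$ and $X\ge(1-o(1))\sigma\norm K^2$, we obtain
\[
\Gamma(g)\ge a^2\norm u^2+a\sigma\eps\norm K^2+\sigma q(u)-o(\eta^2)\Omega(u).
\]
By \eqref{eq:bochner}, $\norm K^2\ge\norm{\cL k}^2-\beta^2\norm u^2$. So the first two terms sum to at least $a\sigma(\norm u^2+\eps\norm{\cL k}^2)=a\sigma\ip g{\cL_\eps g}$, proving \eqref{eq:comparison}. Finally, $\Omega(u)\lesssim\norm u^2\le\ip g{\cL_\eps g}$, and $(1+\eps\cL)C_c^\infty$ is dense in $L_2(\nu)$. This gives \eqref{eq:comparison2}.
\end{proof}

We now bound the two ends of the spectrum.

\begin{lemma}[Top of the spectrum]\label{lem:top}
If $g$ has mean zero, then $\ip g{Pg}\le(\cos\eta)\norm g^2$.
\end{lemma}
\begin{proof}
Write $\cE(g,h)=\ip g{(1-P)h}$ and $\cE(g)=\cE(g,g)$. Let $\gamma=1-\cos\eta$ and $c=\sin\eta/(2\eta)$, and set
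\[
A(\ell)=\gamma+c(\ell-\eta^2),\qquad r(s)=A(s^2)-(1-\cos s),\qquad p(s)=\frac{r(s)}{c(s^2-\eta^2)}.
\]
We have $r\ge0$, because $r(\eta)=0$ and, for $s>0$, $r'(s)=s\big(\frac{\sin\eta}\eta-\frac{\sin s}s\big)$ has the sign of $s-\eta$. In particular $A(0)\ge0$, so $A(\ell)\ge c\ell$. The function $\cos\sqrt\ell$ has bounded first and second derivatives on $[0,\infty)$. Hence $|p(s)|\lesssim|s^2-\eta^2|$, and as $\eta\to0$ the function $p$ converges uniformly to $p_0(s)=1-2(1-\cos s)/s^2$.

Let $h=\gamma A(\cL)^{-1}g$, $w=g-h$, $Y=\ip gw$ and $E=\cE(w)/\gamma$. Since $0<\gamma/A(\ell)\le1$ for $\ell\ge\eta^2$, we have $\norm w^2\le Y$. By \eqref{eq:cos} and Lemma~\ref{lem:moments}(a),
\[
\cE(g,h)=\gamma\norm g^2-\ip g{r(B)h},\qquad\cE(h)\le\gamma\ip gh.
\]
The identity $\cE(g)=2\cE(g,h)-\cE(h)+\cE(w)$ therefore gives
\begin{equation}\label{eq:top}
\cE(g)-\gamma\norm g^2\ge\gamma(Y+E)-2\,\norm{p(B)g}\cdot c\,\norm{(B^2-\eta^2)h}.
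\end{equation}
By Lemma~\ref{lem:moments}(b),
\[
c^2\norm{(B^2-\eta^2)h}^2\le3\gamma^2\Big\langle g,\frac{c\cL}{A(\cL)}\cdot\frac{c(\cL-\eta^2)}{A(\cL)}\,g\Big\rangle\le3\gamma^2Y.
\]
This also shows $\norm{p(B)h}\lesssim\gamma\sqrt Y$, and so $\norm{p(B)g}\le\norm{p_0(B)w}+o(1)\sqrt Y$.

For $|s|\le6<2\pi$ we have $p_0(s)^2\lesssim1-\cos s$. For $|s|\ge6$ we have $p_0(s)^2\le1\le(\frac1{36}+\eps)\frac{s^2}{1+\eps s^2}$. Lemma~\ref{lem:moments}(c), \eqref{eq:comparison2} and $\Gamma\le2\cE$ now give
\[
\norm{p_0(B)w}^2\le O(\cE(w))+\Big(\frac1{36}+\eps\Big)\ip w{\cL_\eps w}\le\Big(\frac{\pi^2}{36}+o(1)\Big)E.
\]
Thus the right side of \eqref{eq:top} is at least
\[
\gamma\Big((1-o(1))Y+E-\Big(\frac\pi{\sqrt3}+o(1)\Big)\sqrt{YE}\Big),
\]
which is nonnegative because $\pi/\sqrt3<2$.
\end{proof}

\begin{lemma}[Bottom of the spectrum]\label{lem:bottom}
The spectrum of $P$ lies in $[\cos\beta,1]$.
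\end{lemma}
\begin{proof}
Otherwise there is a unit vector $g$ with $\ip g{Pg}<\cos\beta$ and $\Gamma(g)<\sin^2\beta$. By density we may take $g=(1+\eps\cL)k$ with $k\in C_c^\infty$. Let $u=\grad k$, let $\varrho$ be the spectral measure of $g$ for $\cL$, and put
\[
m_1=\int\frac{\ell-\beta^2}{1+\ell}\,\dif\varrho,\qquad m_2=\int\frac{(\ell-\beta^2)^2}{(1+\ell)(1+\eps\ell)}\,\dif\varrho,\qquad m=m_1+m_2.
\]

We first show that $m_1>0$. The even function
\[
\cos s-\cos\beta+\frac{\sigma(1+\beta^2)}2\cdot\frac{s^2-\beta^2}{1+s^2}
\]
is nonnegative. Indeed, it is convex on $[2,4]$ with a double zero at $\beta$, and it is at least $1/2-O(\eta)$ on $[0,2]$. On $[4,\infty)$ its last term is $\gtrsim\eta$, while $\cos s-\cos\beta\ge-\eta^2/2$. By \eqref{eq:cos} it follows that $\ip g{(B^2-\beta^2)(1+B^2)^{-1}g}>0$. Since $\frac{\ell-\beta^2}{1+\ell}=(1+\beta^2)\frac\ell{1+\ell}-\beta^2$, Lemma~\ref{lem:moments}(c) with parameter $1$ gives $m_1>0$.

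Next, the identity
\[
\frac{(1+\eps\beta^2)\ell}{1+\eps\ell}=\beta^2+\frac{1+\beta^2}{1+\eps\beta^2}\cdot\frac{\ell-\beta^2}{1+\ell}+\frac{1-\eps}{1+\eps\beta^2}\cdot\frac{(\ell-\beta^2)^2}{(1+\ell)(1+\eps\ell)}
\]
turns \eqref{eq:comparison} into
\[
\Gamma(g)\ge\sin^2\beta+\tfrac12\sigma^2m+\sigma q(u)-o(\eta^2)\Omega(u).
\]
So we have a contradiction once we show
\begin{equation}\label{eq:Omega}
\Omega(u)\lesssim m+q(u)/\eta.
\end{equation}

Let $\bar k=\mathbf 1_{[0,20]}(\cL)k$, $\bar u=\grad\bar k$ and $\Omega_0=\Exp[\bar u^\top W_0\bar u]$. Then $\norm{u-\bar u}^2=\int_{\ell>20}\ell(1+\eps\ell)^{-2}\dif\varrho\lesssim m_2$. By \eqref{eq:bochner},
\[
\norm{\grad^2\bar k}^2=\Omega_0+\int\mathbf 1_{\ell\le20}\,\frac{\ell(\ell-\beta^2)}{(1+\eps\ell)^2}\,\dif\varrho=\Omega_0+O(m).
\]
The last step holds because the integrand differs from a bounded constant multiple of $\frac{\ell-\beta^2}{1+\ell}$ by $O(\min\{(\ell-\beta^2)^2,1\})$. Stationarity gives $\norm{W_t^{1/2}\bar u_t}^2=\Omega_0$ and $\norm{\bar u_t-\bar u}\le|t|\,\norm{\grad^2\bar k}$. Hence
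\[
\Big|\norm{W_t^{1/2}u}-\sqrt{\Omega_0}\Big|\lesssim|t|\sqrt{\Omega_0}+\sqrt m\qquad\text{for }|t|\le2.
\]
This shows $\Omega(u)\lesssim\Omega_0+m$. Integrating over a short interval $[0,t_0]$, with $t_0$ absolute, it also shows $\Omega_0\lesssim N(u)^2+m$. By Claim~\ref{claim:jacobian}(a), $N(u)^2\lesssim\eta^{3/5}(q(u)/\eta+\Omega(u))$, and \eqref{eq:Omega} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $\eta\le\eta_0$, combine Lemmas~\ref{lem:top} and~\ref{lem:bottom}, noting that $\cos\beta=-\cos\eta$. If $T\le\pi/(2\sqrt L)$, then $\eta=T\sqrt\mu$, and Lemma~\ref{lem:contraction} gives $\norm{P^ng}\le c_g\cos^n\eta$ for every Lipschitz $g$ of mean zero. The spectral measure of such a $g$ is therefore supported in $[-\cos\eta,\cos\eta]$, and these functions are dense among those of mean zero. The last assertion follows from $\eta\le T\sqrt\mu<\pi/\sqrt\kappa$.
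\end{proof}

\subsection{Proof of Claim~\ref{claim:jacobian}}\label{sec:jacobian}
We fix a trajectory, prove deterministic bounds for a vector $z$, and then take expectations.

\begin{proof}[Proof of Claim~\ref{claim:jacobian}]
\emph{A sum of squares.} Let $H_t=\pi^2I-W_t\succeq0$, and for paths on $[0,1]$ let
\[
\mathcal I(\xi,\psi)=\int_0^1(\xi'\cdot\psi'-\xi^\top H_t\psi)\,\dif t.
\]
If $\xi(1)=-\xi(0)$, then $\int|\xi'|^2\ge\pi^2\int|\xi|^2$ by Wirtinger's inequality. So on such antiperiodic paths $\mathcal I(\xi,\xi)\ge\int\xi^\top W_t\xi\ge0$.

Let $\chi$ solve \eqref{eq:jacobi} with $b=\pi$, $\chi(0)=0$ and $\chi'(0)=z$. Put $\zeta=\chi(1)=\tS z$ and $Q=z^\top\tS z$. For every path $\psi$, integration by parts gives $\mathcal I(\chi,\psi)=\chi'(1)\cdot\psi(1)-z\cdot\psi(0)$. In particular $\mathcal I(\chi,\zeta-\chi)=-Q$. For the antiperiodic path $\xi=\zeta-2\chi$ this yields
\begin{equation}\label{eq:sos}
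4Q=\mathcal I(\xi,\xi)+\int_0^1\zeta^\top H_t\zeta\,\dif t\ge\int_0^1\big(\xi^\top W_t\xi+\zeta^\top H_t\zeta\big)\dif t\ge0.
\end{equation}
Thus $q\ge0$. Now take the antiperiodic path $\psi=(2t-1)y$. By \eqref{eq:sos} and Cauchy--Schwarz,
\[
y^\top(\tS'+I)z=\mathcal I(\chi,\psi)=\tfrac12\mathcal I(\zeta,\psi)-\tfrac12\mathcal I(\xi,\psi)\lesssim|y|\sqrt Q.
\]
Replacing $W_t$ by $W_{1-t}$ replaces $(\tS,\tS')$ by $(\tS^\top,\tC^\top)$. Hence
\begin{equation}\label{eq:plusI}
|(\tS'+I)z|^2+|(\tC+I)^\top z|^2\lesssim Q.
\end{equation}

\emph{Part (a).} Since $\chi''+\pi^2\chi=W_t(\zeta-\xi)/2$, variation of constants and \eqref{eq:sos} give
\begin{equation}\label{eq:chi}
\Big|\chi(t)-\frac{\sin\pi t}\pi z\Big|\lesssim t\big(|\zeta|+\sqrt Q\big).
\end{equation}
Integrate the inequality $\pi^2|\zeta|^2\le\zeta^\top H_t\zeta+2\xi^\top W_t\xi+8\chi^\top W_t\chi$ over $[0,\tau]$. By \eqref{eq:sos} and \eqref{eq:chi},
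\[
\tau|\zeta|^2\lesssim Q+\tau^2\int_0^\tau z^\top W_tz\,\dif t+\tau^3|\zeta|^2.
\]
The last term can be dropped if $\tau\le\tau_0$, a small absolute constant. By \eqref{eq:chi} we also have $\sin^2(\pi t)\,z^\top W_tz\lesssim\xi^\top W_t\xi+|\zeta|^2+Q$. So the interval $[\tau,1-\tau]$ contributes $O(\tau^{-6/5}Q+\tau^{-1/5}|\zeta|^2)$ to $[z]_W^2$. Altogether,
\begin{equation}\label{eq:interp}
[z]_W^2\lesssim\tau^{-6/5}Q+\tau^{4/5}\int_{[0,\tau]\cup[1-\tau,1]}z^\top W_tz\,\dif t\qquad(0<\tau\le\tau_0).
\end{equation}
For $\lambda\le\tau_0^3$, take expectations with $\tau=\lambda^{1/3}$. For larger $\lambda$, use $N(z)^2\lesssim\omega(z)$.

\emph{Parts (b)--(d).} Apply variation of constants twice to \eqref{eq:jacobi}, treating $W$ as the perturbation. Let $F_b$ be any of the four blocks of the solution matrix, minus its value for $W=0$. The unperturbed blocks are scalars, so
\begin{equation}\label{eq:duhamel}
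y^\top F_bz=\int_0^1\phi_b(t)\,y^\top W_tz\,\dif t+\iint_{0<s<t<1}(W_ty)^\top G_b(t,s)\,W_sz\,\dif s\,\dif t.
\end{equation}
Here $\phi_b$ is a scalar, and $G_b(t,s)$ is a scalar multiple of a block of the solution matrix from time $s$ to time $t$. Both are bounded, as are their derivatives in $b$. Cauchy--Schwarz gives $\int_0^1|W_tz|\,\dif t\lesssim[z]_W$. Thus $F_b$, $\partial_bF_b$ and their transposes all send $z$ to a vector of length $O([z]_W)$. Moreover the double integral and its derivative in $b$ are $O([y]_W[z]_W)$.

For the blocks $C$, $S'$ and $S$, the function $\phi_b$ is respectively
\[
\frac{\sin(b(1-t))\cos(bt)}b,\qquad\frac{\cos(b(1-t))\sin(bt)}b,\qquad\frac{\sin(b(1-t))\sin(bt)}{b^2}.
\]
The first two are $O(t(1-t)+\pi-b)$, so
\[
|y^\top Dz|\lesssim[y]_W[z]_W+\eta\int_0^1|y^\top W_tz|\,\dif t,\qquad|z^\top(\tS'-\tC)z|\lesssim[z]_W^2.
\]
For the third, $\partial_b\phi_b=O(t(1-t))$. Comparing $b=\beta$ with $b=\pi$, we obtain
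\[
z^\top Sz=\sigma|z|^2+Q+O(\eta[z]_W^2),\qquad D^\top z=(\tC+I)^\top z+O(\eta[z]_W).
\]
Together with \eqref{eq:plusI} and part (a) for $\lambda=\eta$, these bounds prove (b) and (c). Differentiating the solution matrix over $[s,s+1]$ at $s=0$ gives
\[
\dot{\tS}=\tS'-\tC,\qquad\dot D=C'+S\grad^2f(x_0)=\big(C'+(\beta\sin\beta)I\big)+(S-\sigma I)\grad^2f(x_0)-\sigma W_0,
\]
and (d) follows from the same bounds.

\emph{Part (e).} Write $\tS=G+A$, with $G\succeq0$ symmetric and $A$ antisymmetric. By \eqref{eq:duhamel} and \eqref{eq:interp},
\[
|\tS z|^2+|\tS^\top z|^2\lesssim\tau^{-6/5}\big(z^\top Gz+\tau^3|z|^2\big).
\]
This holds for all $\tau>0$, being trivial for $\tau>\tau_0$. In particular $\tS$ and $\tS^\top$ vanish on the kernel of $G$. Let $z_j$ be the component of $z$ corresponding to the eigenvalues of $G$ in $(2^{-j-1},2^{-j}]$; only $j\ge-O(1)$ occur. Applying the bound to $z_j$ with $\tau^3=2^{-j}$ gives
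\[
|\tS z|+|\tS^\top z|\lesssim\sum_j2^{-j/20}\,2^{-j/4}|z_j|\lesssim(z^\top G^{1/2}z)^{1/2}.
\]
Hence $\tS^\top\tS$ and $AA^\top$ are both $\preceq O(1)G^{1/2}$, and
\[
|\tS KA|^2=\tr(K\tS^\top\tS KAA^\top)\lesssim\tr\big((KG^{1/2})^2\big)\le\tr(KGK).
\]
Let $V=\tS'+I$. The matrix $\tS'^\top\tS$ is symmetric, so $A$ is the antisymmetric part of $V^\top\tS$. Since $KAK$ is antisymmetric, \eqref{eq:plusI} gives
\[
\tr\big((KA)^2\big)=\tr(KAKV^\top\tS)\le|\tS KA|\,|VK|\lesssim\tr(KGK).
\]
Therefore $\tr((K\tS)^2)=\tr((KG)^2)+\tr((KA)^2)\lesssim\tr(KGK)$. As $S-\tS$ has operator norm $O(\eta)$, we get $\Exp\tr((KS)^2)\lesssim q(K)+\eta\norm K^2$. Now (e) follows from (b).
\end{proof}

\subsection{Proof of Claim~\ref{claim:cross}}\label{sec:cross}
The vector $Kv_0$ is the time derivative $\dot u$. We do not control $q(\dot u)$, but stationarity lets us control $q$ on increments of $u$. We replace the derivative by a difference quotient and then repeatedly double the time increment, as in the construction of the Young integral \cite{Y36}.

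\begin{proof}[Proof of Claim~\ref{claim:cross}]
By homogeneity assume $\Sigma=1$. Let $Y=D^\top u$. Stationarity gives $\omega(u_r)\le\Omega(u)\le1$ for $0\le r\le1$, and Claim~\ref{claim:jacobian} gives
\[
q(u)\le\eta,\quad N(u)\lesssim\eta^{0.3},\quad\norm Y\lesssim\eta^{0.5},\quad\norm{\dot u}=\norm K\lesssim\eta^{-0.5},\quad\norm{S^\top K}\lesssim\eta^{-0.2}.
\]
Define $J(s)=\Exp[Y\cdot(u_s-u)]$. Since $\Exp[u^\top Kv_0]=0$, the quantity to be bounded is $J'(0)$.

\emph{Short increments.} Let $\delta=\eta^{1.9}$. Split $u=y+z$, where $z=(1+\delta\cL)^{-1}u$ componentwise and $y=\delta\cL z$. By the spectral theorem and Lemma~\ref{lem:moments}(b),
\[
\norm{\grad z}\le\norm K,\qquad\norm y^2\le\delta\norm K^2\lesssim\eta^{0.9},\qquad\norm{\ddot z}^2\le3\norm{\cL z}^2\le3\norm K^2/\delta\lesssim\eta^{-2.9}.
\]
Apply \eqref{eq:ibp} with $\grad y=K-\grad z$. By Claim~\ref{claim:jacobian}(b), the term $-\Exp\tr((\grad z)^\top S\grad z)$ is nonpositive, and
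\[
q(y)\lesssim\Exp[y^\top Sy]=\delta\,\Exp[y^\top S\cL z]\lesssim\delta\big(\norm{S^\top K}+\norm y\big)\norm K\lesssim\eta^{1.2}.
\]
Claim~\ref{claim:jacobian}(a) with $\lambda=\eta^{0.3}$ now gives $N(y)\lesssim\eta^{0.54}$.

Let $s_1=\eta^{0.97}$ and $0\le r\le s_1$. Then $\norm{Dy_r}\le\norm{D_ry_r}+O(r)\norm y\lesssim\eta^{0.54}$. Since $\dot Y=D^\top\dot u+\dot D^\top u$,
\[
|\Exp[Y\cdot\dot y_r]|=|\Exp[\dot Y\cdot y_r]|\le\norm{\dot u}\,\norm{Dy_r}+\norm{\dot D^\top u}\,\norm y\lesssim\eta^{0.04}.
\]
Also $|\Exp[Y\cdot(\dot z_r-\dot z)]|\le r\norm Y\norm{\ddot z}\lesssim\eta^{0.02}$. As $J'(r)=\Exp[Y\cdot(\dot y_r+\dot z_r)]$, we conclude that
\begin{equation}\label{eq:short}
|J'(0)-J(s_1)/s_1|\lesssim\eta^{0.02}.
\end{equation}

\emph{Longer increments.} Let $q^*=\sup_{0\le r\le\sqrt\eta}q(u_r)$, which is finite. By stationarity,
\[
q(u_r)=q(u)-\int_0^r\Exp\big[u_{r-t}^\top\dot{\tS}\,u_{r-t}\big]\dif t.
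\]
Claim~\ref{claim:jacobian}(d), and (a) with $\lambda=\eta$, give $q^*\le\eta+O(\eta^{0.1})(q^*+\eta)$. So $q^*\lesssim\eta$.

Let $s_1\le s\le2\eta^{0.55}$, and let $w$ be $u_s-u$ or $u_{2s}-u_s$. Since $\sqrt q$ is a seminorm, $q(w)\lesssim\eta$. Also $\omega(w)\lesssim\norm w^2\lesssim s^2/\eta$. Claim~\ref{claim:jacobian}(a) with $\lambda=\eta^2/s^2\ge\eta$ yields
\begin{equation}\label{eq:increment}
N(w)^2\lesssim\eta^{1/5}s^{4/5}.
\end{equation}
By stationarity again,
\[
J(2s)-2J(s)=\Exp\big[(Y-Y_s)\cdot(u_{2s}-u_s)\big],\qquad Y-Y_s=D^\top(u-u_s)+(D-D_s)^\top u_s.
\]
Claim~\ref{claim:jacobian}(d) gives $\norm{(D-D_s)^\top u_s}\le\int_0^s\norm{\dot D^\top u_{s-t}}\,\dif t\lesssim s$. With Claim~\ref{claim:jacobian}(c) and \eqref{eq:increment},
\[
\Big|\frac{J(2s)}{2s}-\frac{J(s)}s\Big|\lesssim\Big(\frac\eta s\Big)^{1/5}+\frac s{\sqrt\eta}.
\]
Sum this over $s=s_1,2s_1,4s_1,\dots$ until reaching a point $s_2\in[\eta^{0.55},2\eta^{0.55}]$. Both series are geometric, so
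\[
|J(s_1)/s_1-J(s_2)/s_2|\lesssim\eta^{0.006}+\eta^{0.05}.
\]
Finally, $|J(s_2)|/s_2\lesssim N(u)N(u_{s_2}-u)/s_2\lesssim\eta^{0.3+0.32-0.55}=\eta^{0.07}$. Together with \eqref{eq:short}, this shows $|J'(0)|\lesssim\eta^{0.006}$.
\end{proof}

\section{Lower bound for ideal HMC}
The matching examples are the Gaussians used in \cite{CV19}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $f(x)=\lambda x^2/2$ on $\R$ with $\mu\le\lambda\le L$, we have $\Exp[x_T\mid x_0]=x_0\cos(T\sqrt\lambda)$. So the gap is at most $1-|\cos(T\sqrt\lambda)|$. If $T<\pi/\sqrt L$, one of the choices $\lambda=\mu$ and $\lambda=L$ makes this $1-\cos\eta$. If $T\sqrt L\ge\pi$ and $\kappa\ge4$, then $[T\sqrt\mu,T\sqrt L]$ contains a multiple of $\pi$, so some admissible $\lambda$ makes it zero.
\end{proof}

\section{Convergence of HMC with random step-sizes}
With random step-sizes, \eqref{eq:cos} holds with $\cos(TB)$ replaced by its average over $T$. The smoothing argument and Lemma~\ref{lem:moments} apply unchanged. The extremal example below approximates the Laplace density, for which the autocorrelation $2/3$ was computed by Zhang, Wang, Chen, Henao and Carin \cite{ZWCHC16}.

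\begin{proof}[Proof of Theorem~\ref{thm:random}]
For exponential step-sizes the average of $\cos(TB)$ is $(1+\tau^2B^2)^{-1}$, so $P$ is positive semidefinite. Let $g$ have mean zero and let $h$ be in the domain of $\cL$. Completing a square and using Lemma~\ref{lem:moments}(a),(b),
\begin{align*}
\tau^{-2}\ip g{(1-P)g}&=\ip g{B^2(1+\tau^2B^2)^{-1}g}\\
&\ge2\ip g{B^2h}-\ip h{B^2h}-\tau^2\norm{B^2h}^2\\
&\ge2\ip g{\cL h}-\big\langle\cL h,\big(1+\tau^2(3\cL-2\mu)\big)h\big\rangle.
\end{align*}
Taking $h=(1+\tau^2(3\cL-2\mu))^{-1}g$ shows that the gap is at least
\[
\inf_{\ell\ge\mu}\frac{\tau^2\ell}{1+\tau^2(3\ell-2\mu)}=\min\Big\{\frac{\mu\tau^2}{1+\mu\tau^2},\ \frac13\Big\},
\]
since the fraction is monotone in $\ell$. For $f=\mu x^2/2$ the function $x$ has eigenvalue $1/(1+\mu\tau^2)$, so the first term cannot be improved.

It remains to show that no distribution of step-sizes guarantees a gap above $1/3$. On $\R$ let $f_n(x)=\sqrt{x^2+n^{-2}}+x^2/(2n)$, and let $g=f_n-\Exp f_n$ under the density proportional to $e^{-f_n}$. By dominated convergence, $\Var f_n\to1$. The centered energy $g+(v_0^2-1)/2$ lies in the kernel of $B$. Hence the projection $g^*$ of $g$ onto this kernel satisfies
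\[
\frac{\norm{g^*}^2}{\norm g^2}\ge\frac{\Var f_n}{\Var f_n+1/2}\longrightarrow\frac23.
\]
For large $R$, the smooth function $f_n(Rx)$ is $\mu$-strongly convex. HMC for it with step-size $T$ is a rescaling of HMC for $f_n$ with step-size $RT$. By the spectral theorem and dominated convergence,
\[
\frac1{R_0}\int_{R_0}^{2R_0}\Exp_T\ip g{\cos(RTB)g}\,\dif R\longrightarrow\norm{g^*}^2\qquad\text{as }R_0\to\infty.
\]
So the infimum of the gap over the functions $f_n(Rx)$ that are $\mu$-strongly convex is at most $1/3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGL14} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{B26} N.~Bou-Rabee. Breaking resonance: square-root acceleration for Metropolis-adjusted randomized Hamiltonian Monte Carlo. arXiv:2611.32322, 2026.
\bibitem{CV19} Z.~Chen and S.~S.~Vempala. Optimal convergence rate of Hamiltonian Monte Carlo for strongly logconcave distributions. arXiv:1905.02313, 2019; \emph{Theory of Computing} 18(9):1--18, 2022.
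\bibitem{DMS15} J.~Dolbeault, C.~Mouhot and C.~Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. \emph{Trans. Amer. Math. Soc.} 367, 2015.
\bibitem{EL24} A.~Eberle and F.~L\"orler. Non-reversible lifts of reversible diffusion processes and relaxation times. \emph{Probab. Theory Related Fields}, published online 2024.
\bibitem{LSV18} Y.~T.~Lee, Z.~Song and S.~S.~Vempala. Algorithmic theory of ODEs and sampling from well-conditioned logconcave densities. arXiv:1812.06243, 2018.
\bibitem{LW22} J.~Lu and L.~Wang. On explicit $L^2$-convergence rate estimate for piecewise deterministic Markov processes in MCMC algorithms. \emph{Ann. Appl. Probab.} 32, 2022.
\bibitem{MS17} O.~Mangoubi and A.~Smith. Rapid mixing of Hamiltonian Monte Carlo on strongly log-concave distributions. arXiv:1708.07114, 2017.
\bibitem{MSWW26} S.~Mitra, V.~Srinivasan, X.~Wang and A.~Wibisono. Accelerated mixing time of randomized Hamiltonian Monte Carlo. arXiv:2607.12902, 2026.
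\bibitem{M24} P.~Monmarch\'e. An entropic approach for Hamiltonian Monte Carlo: the idealized case. \emph{Ann. Appl. Probab.} 34, 2024; arXiv:2209.13405.
\bibitem{WW23} J.-K.~Wang and A.~Wibisono. Accelerating Hamiltonian Monte Carlo via Chebyshev integration time. \emph{ICLR}, 2023; arXiv:2207.02189.
\bibitem{Y36} L.~C.~Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67, 1936.
\bibitem{ZWCHC16} Y.~Zhang, X.~Wang, C.~Chen, R.~Henao and L.~Carin. Towards unifying Hamiltonian Monte Carlo and slice sampling. \emph{NIPS}, 2016.
\end{thebibliography}

\end{document}
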